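\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Qb{\bar{\mathbb{Q}}_{\ell}}
\newcommand\bF{\mathbb{F}}
\newcommand\bO{\mathbb{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\m{\mathfrak{m}}
\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\renewcommand\H{\mathrm{H}}
\newcommand\CC{\mathrm{C}^{\bullet}}
\newcommand\ten{\otimes}
\newcommand\co{\colon}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\Rep{\mathrm{Rep}}
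\newcommand\Alg{\mathrm{Alg}}
\newcommand\Ho{\mathrm{Ho}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\red{\mathrm{red}}
\newcommand\mal{\mathrm{Mal}}
\newcommand\et{\acute{\mathrm{e}}\mathrm{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Formality and Frobenius actions for the full $\ell$-adic homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\ell$-adic schematic homotopy type of a smooth proper variety in characteristic $p$ is formal, for $\ell\ne 2,p$, with no arithmetic restriction on the local systems involved. Over a finite field, the formality isomorphism can be chosen to commute with Frobenius. The schematic homotopy groups, together with their Frobenius actions, are thus given by an explicit formula in terms of cup products. For Artin--Mazur homotopy groups of a normal variety, we show that the eigenvalues of Frobenius are Weil numbers of rational weight whenever these groups are finitely generated, whatever the fundamental group.
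\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DGMS}, Deligne, Griffiths, Morgan and Sullivan proved that a compact K\"ahler manifold is formal, so that its real homotopy type can be read off from its cohomology ring. Deligne used the weights of Frobenius to obtain an $\ell$-adic counterpart in \cite[\S 5.3]{Weil2}; see \cite{HW} for a recent treatment. These theorems only involve constant coefficients, so they say little about spaces which are far from nilpotent. The invariant suited to general fundamental groups is To\"en's schematic homotopy type (\cite{Toen}), which is built from the cochains of all local systems at once. For complex projective manifolds, Katzarkov, Pantev and To\"en showed in \cite{KPT} that this too is formal. Their proof rests on the harmonic metrics carried by semisimple local systems (\cite{Simpson}).

In characteristic $p$, the corresponding question was taken up by Pridham in \cite{Pri}. For a smooth proper variety over a finite field, he established Frobenius-equivariant formality for the quotient of the schematic homotopy type which is governed by Weil sheaves. He also transferred this description to the \'etale homotopy groups of Artin and Mazur (\cite{AM}). Two restrictions remained:
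\begin{itemize}
\item only local systems with a finite Frobenius orbit were allowed;
\item the statements about Artin--Mazur homotopy groups required the fundamental group to be good, or at least to have mixed cohomology.
\end{itemize}
The first is severe. On a curve of positive genus, there are uncountably many irreducible local systems, and only countably many of them have a finite orbit. For the others, Frobenius does not act on cohomology, so there are no weights to argue with.

The principal aim of this paper is to remove the first restriction, for $\ell\neq 2$. Theorem \ref{main} shows that the whole schematic homotopy type of a smooth proper variety over a finite field is formal, compatibly with Frobenius. Writing $R$ for the reductive pro-algebraic completion of the geometric fundamental group, Corollary \ref{groups} deduces Frobenius-equivariant isomorphisms
\[
\varpi_n(X,x)\cong \H_{n-1}\bigl(\cL\,\H^*(X,\bO(R))\bigr)\qquad (n\ge 2)
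\]
for the schematic homotopy groups. Here $\H^*(X,\bO(R))$ collects the cohomology of all semisimple local systems, and $\cL$ is the free Lie algebra with differential dual to the cup product. Theorem \ref{anyfield} gives formality over every algebraically closed field of characteristic $p$, which is the full $\ell$-adic analogue of the formality theorem of \cite{KPT}.

For the second restriction our answer is partial. Theorem \ref{amthm} assumes nothing about the fundamental group, and shows that the eigenvalues of Frobenius on $\pi_n^{\et}(X,x)\ten_{\hat\Z}\Ql$ are Weil numbers. However, it needs finite generation in all degrees up to $2\dim X$, and only shows that the weights are rational. Example \ref{blowup} shows that some finiteness hypothesis is needed.

The plan of reaching arbitrary semisimple local systems through Frobenius-fixed ones is due to Drinfeld (\cite{Drinfeld}), who used it for complex varieties. It depends on de Jong's conjecture (\cite{dJ}), proved for $\ell\ne 2$ by Gaitsgory (\cite{Gai}), and this is our only reason for excluding $\ell=2$. In characteristic $p$, Esnault and Kerz conjectured the density statement which the plan requires (\cite[Conjecture 3.3]{EK2}), with the hard Lefschetz theorem in view. They proved cases of it in \cite{EK1} and \cite{EK2}, including rank one local systems on proper varieties.

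The argument is divided into four sections.

Section \ref{approx} proves the density statement that we need. Proposition \ref{family} places any semisimple local system, up to a Frobenius twist, in an irreducible family where its own Frobenius twists are dense, and where Weil sheaves are dense as well.

Formality is an infinite system of conditions, relative to a monodromy group which varies in such a family. Section \ref{algebra} supplies the tools for handling this. We show that equivariant formality passes to ultraproducts, that it can be tested after inducing to a larger reductive group, and that it descends along field extensions.

These are combined in Section \ref{proper}. We treat a local system together with all of its Frobenius twists, as a representation in $\prod_{\Z}\GL_n$. Frobenius then becomes the shift on this group, and acts linearly over the base of the family. This allows the Frobenius action to be carried from Weil sheaves to arbitrary local systems, along with the homotopy type.

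Section \ref{am} concerns Artin--Mazur homotopy groups. It uses only Theorem \ref{weights} from the earlier sections.

\subsection*{Notation}
Except in \S\ref{otherfields}, $k$ is a finite field of order $q$ and characteristic $p\ne\ell$, and $X_k$ is a geometrically connected normal variety over $k$, with a point $x\in X_k(k)$. We set $X:=X_k\ten_k\bar k$ and $\Gamma:=\pi_1^{\et}(X,x)$. Frobenius acts on the pointed \'etale homotopy type of $X$, and we write $\phi$ for the resulting automorphism of $\Gamma$. Representations of $\Gamma$ over $\Qb$ are finite-dimensional, continuous and defined over a finite extension of $\Ql$; we identify them with local systems on $X$. A Weil sheaf is such a representation together with an extension to $\Gamma\rtimes\phi^{\Z}$.

\tableofcontents

\section{Approximation by Weil sheaves}\label{approx}

\subsection{Periodic points}

Let $S$ be a complete Noetherian local domain of characteristic $0$, with maximal ideal $\m$ and finite residue field of characteristic $\ell$. Let $\sigma$ be an automorphism of $S$. It preserves $\m$, so is continuous and $\Zl$-linear.

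\begin{definition}
For $m\ge 1$, let $I_m\subset S$ be the ideal generated by the elements $\sigma^m s-s$, for $s\in S$.

A \emph{point} of $S$ is a $\Zl$-algebra homomorphism $z\co S\to\Qb$ whose image is finite over $\Zl$. A set of points is \emph{dense} if no non-zero element of $S$ is killed by all of them.
\end{definition}

When $S$ is a power series ring, $I_m$ is generated by $\dim S-1$ elements, and de Jong exploited this in \cite[\S 3.14]{dJ}. The next lemma is a substitute for singular rings.

\begin{lemma}\label{krull}
For every non-zero $f\in S$, there are an integer $m\ge1$ and a prime ideal $\fp\ne\m$ with $f\notin I_mS_{\fp}$.
\end{lemma}
\begin{proof}
Write $\dim S=d+1$. By Cohen's structure theorem, $S$ is finite over a subring $S_0=\Zl[[x_1,\ldots,x_d]]$. Choose generators $y_1,\ldots,y_r$ for the $S_0$-algebra $S$, and let $P_j\in S_0[T]$ be the minimal polynomial of $y_j$. In characteristic $0$ we have $P_j'(y_j)\ne0$.

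Fix a discrete valuation $v$ on the fraction field of $S$ whose valuation ring dominates $S$, and an integer $c>v(f\prod_jP'_j(y_j))$. Since $S/\m^c$ is finite, there is an $m$ with $I_m\subset\m^c$. Set
\[
\tau:=\sigma^m,\qquad a_i:=\tau x_i-x_i,\qquad \fa:=(a_1,\ldots,a_d).
\]
As $\fa$ is closed, we have $\tau s\equiv s \bmod \fa$ for all $s\in S_0$. Thus $I_m$ is generated by $\fa$ and the elements $\tau y_j-y_j$. Applying $\tau$ to the equation $P_j(y_j)=0$ shows that $P_j(\tau y_j)\in\fa$. On the other hand, Taylor expansion gives
\[
P_j(\tau y_j)=h_j\cdot(\tau y_j-y_j),\qquad h_j\equiv P_j'(y_j)\bmod I_m.
\]
Hence $h:=\prod_jh_j$ satisfies $hI_m\subset\fa$. Our choice of $c$ ensures that $v(h_j)=v(P_j'(y_j))$, so the element $g:=hf$ has $v(g)<c\le v(a_i)$ for all $i$.

Now consider the domain $S':=S[a_1/g,\ldots,a_d/g]$, and its ideal $\fn$ generated by $\m$ and the $a_i/g$. The valuation $v$ is non-negative on $S'$ and positive on $\fn$, so $\fn$ is a proper ideal. It is therefore maximal, with residue field $S/\m$. Since $S$ is universally catenary, the dimension formula shows that $\fn$ has height $d+1$.

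Suppose that $f\in I_mS_{\fp}$ for all $\fp\ne\m$. Then $f\m^N\subset I_m$ for some $N$, so $g\m^N\subset\fa$, and $\m^N$ lies in the ideal $(a_1/g,\ldots,a_d/g)$ of $S'$. This makes $\fn$ minimal over an ideal with $d$ generators, contradicting Krull's height theorem.
\end{proof}

\begin{corollary}\label{periodic}
Assume that for every $m\ge1$,
\begin{enumerate}
\item the ring $S/(\ell,I_m)$ is finite, and
\item the ring $(S/I_m)[1/\ell]$ is reduced.
\end{enumerate}
Then the points $z$ of $S$ with $z\circ\sigma^m=z$ for some $m\ge1$ are dense.
\end{corollary}
\begin{proof}
Given $f\ne0$, take $m$ and $\fp$ as in Lemma \ref{krull}. Then $I_mS_{\fp}$ is a proper ideal, so $I_m\subset\fp$. By (1), $S/I_m$ is finite over $\Zl$ and $\ell\notin\fp$. Thus $\fp$ is the kernel of a point $z$, and $z\circ\sigma^m=z$. By (2), $I_mS_{\fp}=\fp S_{\fp}$, so $z(f)\ne0$.
\end{proof}

\subsection{Families of semisimple local systems}

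We begin by recalling the three results on which this subsection depends.

\begin{theorem}[Deligne, Lafforgue]\label{weights}
Every irreducible Weil sheaf on the normal variety $X_k$ is the tensor product of a geometrically constant sheaf of rank one and a sheaf $V$ which is pure of weight $0$. The groups $\H^i(X,V)$ are mixed, and are pure of weight $i$ when $X$ is smooth and proper.
\end{theorem}
\begin{proof}
For the first statement, see \cite[1.3.4]{Weil2}, \cite[VII.6--7]{Laf} and \cite[1.6]{DelFin}. For the second, see \cite[3.3.6 and \S 6.1]{Weil2}.
\end{proof}

\begin{theorem}[de Jong, Gaitsgory]\label{dejong}
Let $Y$ be a geometrically connected normal variety over a finite field of characteristic $p$, and $K$ a local field of characteristic $\ell\ne2,p$. Then the geometric fundamental group of $Y$ has finite image under any continuous homomorphism $\pi_1^{\et}(Y)\to\GL_n(K)$.
\end{theorem}
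\begin{proof}
This is \cite[Conjecture 2.3]{dJ}, which is reduced there to the case of curves, and proved in \cite{Gai}.
\end{proof}

For the rest of this section, assume that $X$ is smooth and proper, and that $\ell\ne2$. In particular, $\Gamma$ is topologically finitely generated. Let $\cO$ be the ring of integers in a finite extension of $\Ql$, and $\bar D$ the determinant, in the sense of \cite{Che}, of an $n$-dimensional representation of $\Gamma$ over the residue field of $\cO$.

\begin{theorem}[Chenevier, Wang-Erickson]\label{dets}
There is a universal deformation $D$ of $\bar D$, over a complete Noetherian local $\cO$-algebra $\cR$, with the following properties.
\begin{enumerate}
\item $\cR$ is topologically generated over $\cO$ by the coefficients of the characteristic polynomials of elements of $\Gamma$.
\item $D$ factors through a quotient algebra $\cE$ of $\cR[[\Gamma]]$ which is finite as an $\cR$-module, and $\Gamma\to\cE$ is continuous for the adic topology.
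\item For any homomorphism from $\cR$ to an algebraically closed field $K$, the specialisation of $D$ is the determinant of a semisimple representation $\Gamma\to\GL_n(K)$. This is unique up to conjugacy, and factors through $\cE$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\cR$ and (1), see \cite{Che}, or the summary in \cite[Proposition 4.1]{EK2}. Part (2) is \cite[Proposition 3.6]{WE}. Part (3) is \cite[Theorem A]{Che}, applied to the algebra $\cE\ten_{\cR}K$, which is spanned by $\Gamma$.
\end{proof}

Some power $\phi^a$ fixes $\bar D$, and so induces an automorphism $\sigma$ of $\cR$ with $\sigma\circ D=D\circ\phi^a$.

\begin{lemma}\label{hyp}
Let $\fq\subset\cR$ be a prime ideal with $\ell\notin\fq$ and $\sigma\fq=\fq$. Then $S:=\cR/\fq$ satisfies both hypotheses of Corollary \ref{periodic}.
\end{lemma}
\begin{proof}
Over $S/I_m$, the determinant $D$ is invariant under $\psi:=\phi^{am}$.

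If $S/(\ell,I_m)$ is infinite, then it has a one-dimensional quotient domain, whose fraction field is a local field of characteristic $\ell$. By Theorem \ref{dets}, $D$ comes from a continuous representation over a finite extension $K$ of this field, and we may take this to be a sum of absolutely irreducible representations. These are permuted by $\psi$, so each summand $\varrho$ satisfies $\varrho\circ\psi^b=M\varrho M^{-1}$ for some $b\ge1$ and some matrix $M$.

The matrix $M$ normalises the compact order spanned by $\varrho(\Gamma)$, so its powers are bounded modulo scalars. After enlarging $K$ and rescaling, we may assume that $\det M$ is a unit, and then $M$ lies in a compact group. Hence $\varrho$ extends continuously to the fundamental group of $X_{k'}$, for a finite extension $k'/k$. By Theorem \ref{dejong}, $\varrho(\Gamma)$ is finite. All the characteristic polynomials thus have coefficients in the finite field of constants of $K$. Theorem \ref{dets}(1) then makes the image of $S$ in $K$ finite, which is absurd. This proves the first hypothesis.

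For the second, we use weights in the manner of \cite{PriW} and \cite{Litt}. Let $B$ be a local factor of the finite-dimensional algebra $(S/I_m)\ten_{\Zl}\Qb$; we must show that $B=\Qb$. The trace of $D$ gives a $\psi$-invariant linear map $T\co\Qb[\Gamma]\to B$, whose values generate $B$, by Theorem \ref{dets}(1) and Newton's identities. Let $\cB$ be the quotient of $\Qb[\Gamma]$ by the largest two-sided ideal contained in $\ker T$. This is a subquotient of $\cE\ten_{\cR}B$, so it is finite-dimensional, and $\Gamma$ acts continuously on its finite-dimensional modules. The automorphism $\psi$ acts on $\cB$.

Replacing $\psi$ by a power, we may assume that it fixes each of the simple $\cB$-modules $V_1,\ldots,V_r$. By Theorem \ref{weights}, these underlie Weil sheaves of weight $0$ over the corresponding extension of $k$. If $N$ is the radical of $\cB$, then there are natural maps
\[
(N/N^2)^{\vee}\cong\bigoplus_{i,j}\Ext^1_{\cB}(V_i,V_j)\ten V_i\ten V_j^{\vee}\hookrightarrow\bigoplus_{i,j}\H^1(X,V_i^{\vee}\ten V_j)\ten V_i\ten V_j^{\vee},
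\]
so $N/N^2$ is pure of weight $-1$. Consequently $N^s/N^{s+1}$ is pure of weight $-s$, and $\psi-1$ is invertible on $N$. Since $T$ is $\psi$-invariant, it kills $N$, so $N=0$.

Thus $\cB$ is a product of matrix algebras, and is spanned by idempotents. For an idempotent $e$, the $n$-dimensional pseudocharacter identity for $T$, evaluated at $(e,\ldots,e)$, reads $\prod_{i=0}^n(T(e)-i)=0$. As $B$ is a local $\Q$-algebra, $T(e)$ must be an integer. Hence $T$ takes values in $\Qb$, and $B=\Qb$.
\end{proof}

\begin{definition}
Say that a representation $\rho$ of $\Gamma$ is \emph{periodic} if $\rho\circ\phi^m\cong\rho$ for some $m\ge1$.
\end{definition}

In that case $\bigoplus_{j=0}^{m-1}\rho\circ\phi^j$ underlies a Weil sheaf on $X_k$.

\begin{proposition}\label{family}
Let $\rho\co\Gamma\to\GL_n(\Qb)$ be semisimple. Then there are a complete Noetherian local domain $S$ of characteristic $0$ with finite residue field of characteristic $\ell$, a non-zero element $f\in\ell S$ with $S[1/f]$ regular, and a homomorphism
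\[
\rho_S\co\Gamma\to\GL_n(S[1/f]),
\]
whose matrix entries are continuous maps $\Gamma\to f^{-1}S$, with the following property. Among the points $z$ of $S$ with $z(f)\ne0$, and for $\rho_z:=z\circ\rho_S$, both of the sets
\begin{align*}
\Sigma_1&:=\{z\,:\,\rho_z\text{ is semisimple and periodic}\},\\
\Sigma_2&:=\{z\,:\,\rho_z\cong\rho\circ\phi^j\text{ for some }j\in\Z\}
\end{align*}
are dense.
\end{proposition}
\begin{proof}
We may assume that $\rho$ takes values in $\GL_n(\cO)$. Form $\cR$ and $\sigma$ from its reduction. The representations $\rho\circ\phi^{aj}$, for $j\in\Z$, give a $\sigma$-orbit of points of $\cR$. Let $\Spec(\cR/\fq)$ be an irreducible component of the Zariski closure of this orbit. The points of the orbit lying on this component are dense in it, so $\ell\notin\fq$. Since $\sigma$ permutes the finitely many components, we may replace $a$ by a multiple and assume that $\sigma\fq=\fq$. By Lemma \ref{hyp} and Corollary \ref{periodic}, the points fixed by powers of $\sigma$ are also dense.

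By Theorem \ref{dets}, there is a finite extension $K$ of the fraction field of $\cR/\fq$ over which $D$ is the determinant of a block-diagonal representation $\rho_S$, with absolutely irreducible blocks, which factors through $\cE$. Let $S$ be the integral closure of $\cR/\fq$ in $K$. It is finite over $\cR/\fq$, so is again a complete local domain. As $\cE$ is a finite module, the entries of $\rho_S$ are continuous maps to $f^{-1}S$ for some non-zero $f\in\ell S$. Replacing $f$ by a multiple, we can arrange that $S[1/f]$ is regular, and that each block spans its full matrix algebra over $S[1/f]$. Every $\rho_z$ is then semisimple, so is determined by the restriction of $z$ to $\cR$.

Finally, every point of $\cR/\fq$ extends to $S$, and every non-zero element of $S$ divides a non-zero element of $\cR/\fq$. The preimages of our two dense sets are therefore dense, and remain so after discarding the zeros of $f$.
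\end{proof}

\section{Formality of equivariant algebras}\label{algebra}

In this section, $K$ is a field of characteristic $0$, $G$ is a reductive pro-algebraic group over $K$, and $\phi$ is an automorphism of $G$. We write $\Rep(G)$ for the semisimple category of all $O(G)$-comodules, and let $G$ act on $O(G)$ by right translation. An object $W$ has \emph{finite multiplicities} if $\Hom_G(V,W)$ is finite-dimensional for every finite-dimensional $V$. This holds for $W=O(G)$.

\subsection{Algebras with Frobenius}

\begin{definition}
As in \cite[\S 2.5]{Pri}, let $c\Alg(G)_*$ be the category of cosimplicial commutative algebras $A$ in $\Rep(G)$, equipped with an augmentation $A\to O(G)$. It is a model category whose weak equivalences are the quasi-isomorphisms.

Given $A\in c\Alg(G)_*$, let $\H(A)\in c\Alg(G)_*$ be the denormalisation of the graded algebra $\H^*(A)$ with zero differential, augmented by means of $\H^0(A)\to O(G)$.
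\end{definition}

Transport of structure along $\phi$ gives an autoequivalence $\phi^{\sharp}$ of $c\Alg(G)_*$.

\begin{definition}\label{formaldef}
A \emph{$\phi$-algebra} is an object $A\in c\Alg(G)_*$ with an isomorphism $F\co\phi^{\sharp}A\to A$. Say that it is \emph{formal} if there is an isomorphism $\theta\co A\to\H(A)$ in $\Ho(c\Alg(G)_*)$ satisfying
\[
\theta\circ F=\H(F)\circ\phi^{\sharp}\theta.
\]
Say that it is \emph{potentially formal} if $A\ten_K\Omega\in c\Alg(G_{\Omega})_*$ is formal for some field extension $\Omega/K$.
\end{definition}

Composing with $\H(\theta)^{-1}$, we may always assume that $\theta$ is the identity on cohomology. When $\phi$ and $F$ are identity maps, this is the usual notion of formality.

\begin{remark}\label{functors}
A functor which preserves quasi-isomorphisms, and commutes with $\phi^{\sharp}$ and $\H$, sends formal $\phi$-algebras to formal $\phi$-algebras. This applies to:
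\begin{enumerate}
\item extension of the field $K$;
\item inflation from $G/N$ to $G$, and the functor of $N$-invariants, for a closed normal subgroup $N$ with $\phi N=N$;
\item composition of the augmentation with left translation by a $\phi$-fixed element of $G(K)$.
\end{enumerate}
\end{remark}

\subsection{Ultraproducts}

\begin{definition}
Given an ultrafilter $\cU$ on a set $I$, and objects $W_i\in\Rep(G)$ for $i\in I$, set
\[
(W_i)_{\cU}:=\varinjlim_{J\in\cU}\prod_{i\in J}W_i,
\]
where the products are formed in $\Rep(G)$.
\end{definition}

For finite-dimensional $V$, the space $\Hom_G(V,(W_i)_{\cU})$ is the ordinary ultraproduct of the spaces $\Hom_G(V,W_i)$. The construction is therefore exact. Being a filtered colimit of products, it takes algebras to algebras. Given extension fields $K_i$ of $K$, with ultraproduct $K_{\cU}$, we have
\begin{equation}\label{ultraconst}
(W\ten K_i)_{\cU}=W\ten K_{\cU}
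\end{equation}
whenever $W$ has finite multiplicities. Taking $W=O(G)$, we see that levelwise ultraproducts define a functor
\[
\prod_{i\in I}c\Alg(G_{K_i})_*\to c\Alg(G_{K_{\cU}})_*.
\]

\begin{lemma}\label{ultra}
An ultraproduct of formal $\phi$-algebras is formal.
\end{lemma}
\begin{proof}
The functor above preserves quasi-isomorphisms, and commutes with $\phi^{\sharp}$ and $\H$. The homotopy category of a product of model categories is the product of their homotopy categories. We may therefore apply the functor to a family of isomorphisms $\theta_i$ as in Definition \ref{formaldef}, and to the equations they satisfy.
\end{proof}

\subsection{Induction}

Let $R\le G$ be a closed reductive subgroup with $\phi R=R$. Let $\Ind\co\Rep(R)\to\Rep(G)$ be the right adjoint to restriction, given by $\Ind\,W=(W\ten O(G))^R$. Since $\Ind\,O(R)=O(G)$, it defines a functor $c\Alg(R)_*\to c\Alg(G)_*$.

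\begin{lemma}\label{induction}
A $\phi$-algebra $A\in c\Alg(R)_*$ with $\H^0(A)=K$ is formal if and only if $\Ind\,A$ is formal. The same is true for potential formality.
\end{lemma}
\begin{proof}
As $R$ is reductive, $\Ind$ is exact, so it preserves formality as in Remark \ref{functors}.

For the converse, note that every irreducible $R$-representation is a summand of the restriction of a $G$-representation, so $\Ind$ is also faithful. We have $\Ind(V|_R)=V\ten\Ind\,K$ for $V\in\Rep(G)$. The Barr--Beck theorem thus identifies $\Rep(R)$ with the category of $\Ind\,K$-modules in $\Rep(G)$. The inverse equivalence is $M\mapsto M\ten_{\Ind\,K}K$, where $\Ind\,K\to K$ is evaluation at the identity. In particular, this functor is exact.

Consider the full subcategory of those $B\in c\Alg(G)_*$ whose augmentation maps $\H^0(B)$ isomorphically to $\Ind\,K\subset O(G)$. It contains $\Ind\,A$ and $\H(\Ind\,A)$. It is closed under weak equivalence, so contains all the replacements and cylinder objects needed to represent morphisms and homotopies between its objects. Each such $B$ is a cosimplicial $\Ind\,K$-algebra, and $B\mapsto B\ten_{\Ind\,K}K$ is a functor to $c\Alg(R)_*$ which preserves quasi-isomorphisms and commutes with $\phi^{\sharp}$ and $\H$. Applying it to a formality isomorphism for $\Ind\,A$ gives one for $A$.

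The last statement follows because $\Ind$ commutes with field extensions.
\end{proof}

\subsection{Descent}

Sullivan showed in \cite[\S 12]{Sullivan} that formality descends along field extensions. We need a version for pro-algebraic groups of arbitrary size, which also takes account of $F$.

\begin{lemma}\label{torsor}
Let $U$ be a pro-unipotent group over $K$, acting on a non-empty affine $K$-scheme $T$ in such a way that $U\times T\to T\times T$ is an isomorphism. Then $T(K)\ne\emptyset$.
\end{lemma}
\begin{proof}
The scheme $T$ is an fpqc $U$-torsor. Consider pairs $(N,t)$, with $N$ a closed normal subgroup of $U$ and $t\in(N\backslash T)(K)$. For a chain $\{N_{\alpha}\}$, we have $(\bigcap N_{\alpha})\backslash T=\varprojlim N_{\alpha}\backslash T$. By Zorn's lemma, there is thus a pair for which $t$ does not lift to any smaller $N$. If $N\ne1$, choose a closed normal subgroup $N'\subsetneq N$ of $U$ with $N/N'$ of finite type. The fibre of $N'\backslash T$ over $t$ is a torsor for the unipotent algebraic group $N/N'$, so has a $K$-point. This is a contradiction, so $N=1$.
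\end{proof}

\begin{definition}\label{liedef}
Given a graded-commutative algebra $H$ in $\Rep(G)$ with $H^0=K$, let $\cL H$ be the free pro-nilpotent graded Lie algebra with generators $(H^i)^{\vee}$ in chain degree $i-1$, for $i\geq 1$. Give it the differential which on generators is dual to the product of $H$. This is the object denoted by $G(H)$ in \cite{Pri}.
\end{definition}

We will use the following facts from \cite{Pri}, where $A\in c\Alg(G)_*$ satisfies $\H^0(A)=K$.
\begin{enumerate}
\item[(a)] The Chevalley--Eilenberg construction gives a bijection between weak equivalence classes of pro-nilpotent chain Lie algebras with $G$-action, and weak equivalence classes of such algebras $A$ (\cite[Theorem 2.74]{Pri}). Under it, $\cL\H^*(A)$ corresponds to $\H(A)$.
\item[(b)] Each class contains a minimal Lie algebra, unique up to isomorphism (\cite[Proposition 2.56]{Pri}). For $A$, this is the graded Lie algebra underlying $\cL\H^*(A)$, with a differential $d=d_2+d_3+\cdots$. Here $d_j$ sends generators to brackets of length $j$, and $d_2$ is the differential of $\cL\H^*(A)$.
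\item[(c)] Suppose that $K=\Ql$ and that each $\H^i(A)$ has finite multiplicities. Then the homotopy automorphisms of $A$ which act trivially on cohomology form a pro-unipotent group (\cite[Lemmas 4.2 and 4.4]{Pri}). Its points over an extension field $\Omega$ are the corresponding automorphisms of $A\ten\Omega$ in $\Ho(c\Alg(G_{\Omega})_*)$.
\end{enumerate}

\begin{proposition}\label{descent}
Take $K=\Ql$, and let $A$ be a $\phi$-algebra for which $\H^0(A)=K$ and each $\H^i(A)$ has finite multiplicities. If $A$ is potentially formal, then it is formal.
\end{proposition}
\begin{proof}
Choose $\Omega$ with $A\ten\Omega$ formal. We first ignore $F$. Let $(\g,d)$ be the minimal model from (b), and let $U_1$ be the functor of $G$-equivariant automorphisms of the graded Lie algebra $\g$ which are trivial on its abelianisation.

Dually, such an automorphism is an arbitrary collection of equivariant graded maps from the cobrackets of length $j\ge2$ to the cogenerators. The source of each map is a direct sum of irreducible representations, and the target has finite multiplicities in each degree. Thus $U_1$ is an affine group scheme. The filtration by $j$ has graded pieces which are products of copies of $\mathbb{G}_a$, so $U_1$ is pro-unipotent.

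The equation $u\circ d=d_2\circ u$ defines a closed subscheme $T_1\subset U_1$, on which the stabiliser of $d_2$ in $U_1$ acts simply transitively. By (a) and (b), $(\g,d)$ and $(\g,d_2)$ become isomorphic over $\Omega$. The linear part of any isomorphism is an automorphism of $(\g,d_2)$ over $\Omega$, and composing with its inverse gives a point of $T_1(\Omega)$. By Lemma \ref{torsor}, $T_1$ has a $K$-point. Hence there is an isomorphism $\theta_0\co A\to\H(A)$ in $\Ho(c\Alg(G)_*)$, which we may take to be the identity on cohomology.

Now let $U$ be the pro-unipotent group associated to $\H(A)$ by (c). Set $F_0:=\H(F)$ and $F_1:=\theta_0\circ F\circ(\phi^{\sharp}\theta_0)^{-1}$. These agree on cohomology, so $u:=F_1F_0^{-1}$ lies in $U(K)$. The formula $c(v):=F_0\circ\phi^{\sharp}v\circ F_0^{-1}$ defines an automorphism $c$ of $U$, and $\theta=v\circ\theta_0$ satisfies the equation of Definition \ref{formaldef} exactly when
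\[
vu=c(v).
\]
This defines a closed subscheme $T\subset U$, on which the pro-unipotent group of fixed points of $c$ acts simply transitively by left multiplication. By hypothesis $T(\Omega)\ne\emptyset$, so Lemma \ref{torsor} provides a $K$-point.
\end{proof}

\begin{corollary}\label{limits}
Let $K$ and $A$ be as in the first sentence of Proposition \ref{descent}. Let $\{N_{\alpha}\}$ be a downward directed family of closed normal subgroups of $G$, with trivial intersection and with $\phi N_{\alpha}=N_{\alpha}$. If each $\phi$-algebra $A^{N_{\alpha}}\in c\Alg(G/N_{\alpha})_*$ is formal, then so is $A$.
\end{corollary}
\begin{proof}
Choose an ultrafilter $\cU$ on the index set, containing all the sets $\{\beta:N_{\beta}\le N_{\alpha}\}$, and inflate each $A^{N_{\alpha}}$ to $G$. Since $A=\bigcup_{\alpha} A^{N_{\alpha}}$, there is a morphism of $\phi$-algebras
\[
A\ten K_{\cU}\to(A^{N_{\alpha}})_{\cU}.
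\]
For finite-dimensional $V$, we have $\Hom_G(V,A^{N_{\alpha}})=\Hom_G(V,A)$ for $\cU$-almost all $\alpha$, and this complex has finite-dimensional cohomology groups. The morphism is therefore a quasi-isomorphism. By Lemma \ref{ultra}, $A$ is potentially formal, and Proposition \ref{descent} applies.
\end{proof}

\section{Smooth proper varieties}\label{proper}

Throughout this section, $X$ is smooth and proper, and $\ell\ne2,p$.

\subsection{Relative Malcev homotopy types}

For a finite $\Gamma$-module $M$, let $\CC(X,M)$ be the cosimplicial complex of \'etale cochains, as in \cite[\S 3.3]{Pri}. It is exact in $M$, compatible with products and with Frobenius, and computes $\H^*(X,M)$. Restriction to $x$ gives an augmentation to $M$. It extends to $\ell$-adic local systems by passing to the limit on a lattice and extending scalars, and then to unions of local systems by taking colimits.

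\begin{definition}
Let $G$ be a reductive pro-algebraic group over $K=\Ql$ or $\Qb$, and $\Gamma\to G(K)$ a homomorphism under which every finite-dimensional $G$-representation becomes a local system. Write $\bO(G)$ for $O(G)$, with $\Gamma$ acting by left translation. This gives
\[
\CC(X,\bO(G))\in c\Alg(G)_*.
\]
If $G$ has an automorphism $\phi$ for which $\Gamma\to G(K)$ is equivariant, then Frobenius makes this a $\phi$-algebra.
\end{definition}

For finite-dimensional $V$ we have $\Hom_G(V,\CC(X,\bO(G)))=\CC(X,V^{\vee})$, so the cohomology groups have finite multiplicities. If $\Gamma$ maps into a closed reductive subgroup $R$, then
\begin{equation}\label{indeq}
\CC(X,\bO(G))=\Ind\,\CC(X,\bO(R)).
\end{equation}

Let $\varpi_1(X,x)^{\red}$ be the Tannaka group of the category of semisimple $\Ql$-local systems on $X$. For any quotient $R$ of it, $\H^0(X,\bO(R))=\Ql$, and $\CC(X,\bO(R))$ represents the pointed relative Malcev homotopy type $X_{\et}^{R,\mal}$ (\cite[Theorem 3.30]{Pri}). Taking $R=\varpi_1(X,x)^{\red}$ gives the $\ell$-adic schematic homotopy type (\cite[Remarks 3.31]{Pri}), whose homotopy groups are denoted by $\varpi_n(X,x)$.

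\begin{theorem}[Pridham]\label{weilformal}
Let $R^W$ be the quotient of $\varpi_1(X,x)^{\red}$ whose representations are the semisimple local systems contained in Weil sheaves. Then the $\phi$-algebra $\CC(X,\bO(R^W))$ is formal.
\end{theorem}
\begin{proof}
This is \cite[Theorem 6.10]{Pri}, with the single basepoint $x$.
\end{proof}

\subsection{Cochains in families}

Take $S$ and $f$ as in Proposition \ref{family}, and write $S_f:=S[1/f]$.

\begin{definition}
Say that an $S[\Gamma]$-module $M$ is \emph{locally finite} if it is the union of $\Gamma$-stable finitely generated $S$-submodules $M'$ on which $\Gamma$ acts continuously. In that case, set
\[
\CC(X,M):=\varinjlim_{M'}\varprojlim_r\CC(X,M'/\m^rM'),
\]
and denote its cohomology by $\H^*(X,M)$.
\end{definition}

This functor is $S$-linear and compatible with products. It is exact, by the Artin--Rees lemma and the surjectivity of the transition maps. When $S$ acts on a local system through a point $z$, it gives the usual complex of $\ell$-adic cochains.

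\begin{lemma}\label{basechange}
Let $V$ be a locally finite $S_f[\Gamma]$-module which is free of finite rank over $S_f$. Then there is a non-zero $g\in fS$ such that $\H^*(X,V)[1/g]$ is free of finite rank over $S[1/g]$, and such that
\[
\H^*(X,V)\ten_{S_f,z}\Qb\to\H^*(X,V\ten_{S_f,z}\Qb)
\]
is an isomorphism for every point $z$ with $z(g)\ne0$.
\end{lemma}
\begin{proof}
First take a locally finite module $M$ which is finitely generated over $S$. The groups $\H^i(X,M/\m^rM)$ are finite, so $\H^i(X,M)$ is their limit. It is thus a pro-finite $S$-module, and vanishes for $i>2\dim X$. We claim that it is finitely generated, arguing by induction on the dimension of the support of $M$. Dividing by the largest finite submodule, we may assume that some $t\in\m$ acts injectively on $M$. Then $\H^i(X,M)/t$ embeds in $\H^i(X,M/tM)$, and the topological Nakayama lemma proves the claim.

We can write $V=M[1/f]$ for such an $M$, so $\H^*(X,V)=\H^*(X,M)[1/f]$ is finitely generated over $S_f$. Choose $g$ to make it free.

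For a point $z$ with $z(g)\neq 0$, the ring $E:=z(S_f)$ is a finite extension of $\Ql$. Since $S_f$ is regular, $E$ has a finite resolution by finitely generated projective $S_f$-modules. Tensoring this with $V$ and applying the exact functor $\CC(X,-)$ gives a convergent spectral sequence
\[
\mathrm{Tor}^{S_f}_a(\H^b(X,V),E)\Longrightarrow\H^{b-a}(X,V\ten_{S_f}E).
\]
The terms with $a>0$ vanish because $z(g)\ne0$.
\end{proof}

\subsection{Formality over finite fields}

\begin{definition}
Fix $n$, and let $G:=\prod_{j\in\Z}\GL_n$ over $\Ql$, with the automorphism $\phi((g_j)_j):=(g_{j+1})_j$. Given a representation $\rho$ of $\Gamma$ in $\GL_n$, set
\[
\tilde\rho:=(\rho\circ\phi^j)_{j\in\Z},
\]
which is a $\phi$-equivariant representation in $G$. For $\rho\co\Gamma\to\GL_n(\Qb)$, let $A(\rho)$ be the $\phi$-algebra $\CC(X,\bO(G_{\Qb}))$ formed from $\tilde\rho$.
\end{definition}

If $\rho$ is semisimple, then so is every finite sum of the $\rho\circ\phi^j$. The Zariski closure $R_{\rho}$ of $\tilde\rho(\Gamma)$ is then reductive, and $\phi R_{\rho}=R_{\rho}$.

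\begin{proposition}\label{transfer}
For every semisimple $\rho\co\Gamma\to\GL_n(\Qb)$, the $\phi$-algebra $A(\rho)$ is potentially formal.
\end{proposition}
\begin{proof}
Suppose first that $\rho$ is periodic. Then $R_{\rho}$ is a $\phi$-equivariant quotient of $R^W\ten\Qb$, so $\CC(X,\bO(R_{\rho}))$ is formal, by Theorem \ref{weilformal} and Remark \ref{functors}. By \eqref{indeq} and Lemma \ref{induction}, $A(\rho)$ is formal.

In general, take the family $\rho_S$ of Proposition \ref{family}. For a finite-dimensional $G$-representation $V$, the matrix entries of $\tilde\rho_S(\gamma)$ on $V\ten S_f$ are fixed polynomials in the entries of finitely many matrices $\rho_S(\phi^j\gamma^{\pm1})$. They are thus continuous maps $\Gamma\to f^{-N}S$ for some $N$, so $V\ten S_f$ is locally finite. We may therefore use $\tilde\rho_S$ to form
\[
\cA:=\CC(X,\bO(G)\ten S_f).
\]
This is a cosimplicial $S_f$-algebra in $\Rep(G)$, augmented to $O(G)\ten S_f$. Since $\tilde\rho_S$ is $\phi$-equivariant, Frobenius gives an $S_f$-linear isomorphism $\phi^{\sharp}\cA\to\cA$. Each point $z$ with $z(f)\ne0$ induces a map $\cA\to A(\rho_z)$ respecting all this structure.

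For $e=1,2$, the set $\Sigma_e$ is dense and $S$ is a domain. We can thus choose an ultrafilter $\cU_e$ on $\Sigma_e$ containing the sets $\{z:z(g)\ne0\}$ for all non-zero $g\in S$. Let $\Omega_e$ be the corresponding ultrapower of $\Qb$. The points $z$ together define an injection $S_f\to\Omega_e$, so $\Omega_e$ is an extension of the fraction field of $S$. We obtain a morphism of $\phi$-algebras
\begin{equation}\label{compare}
\cA\ten_{S_f}\Omega_e\to(A(\rho_z))_{\cU_e}.
\end{equation}

This is a quasi-isomorphism. Indeed, applying $\Hom_G(V,-)$ and taking cohomology gives the map from $\H^*(X,V^{\vee}\ten S_f)\ten_{S_f}\Omega_e$ to the ultraproduct of the spaces $\H^*(X,\tilde\rho_z^*V^{\vee})$. By Lemma \ref{basechange}, the source has a finite basis which specialises to a basis for $\cU_e$-almost all $z$.

For $e=1$, each $A(\rho_z)$ is formal by the first paragraph. Lemma \ref{ultra} and \eqref{compare} then show that $\cA\ten_{S_f}\Omega_1$ is formal.

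For $e=2$, write $\rho_z=g_z(\rho\circ\phi^{j_z})g_z^{-1}$. Pulling back along the $j_z$th power of Frobenius preserves the basepoint and commutes with Frobenius, so it gives an isomorphism $A(\rho)\cong A(\rho\circ\phi^{j_z})$ of $\phi$-algebras. Regard $g_z$ as a $\phi$-fixed element of $G(\Qb)$ via the diagonal embedding. Left translation by $g_z$ then identifies $A(\rho_z)$ with $A(\rho)$, except that the augmentation is composed with this translation. The $g_z$ define an element $g_{\infty}\in\GL_n(\Omega_2)$. Applying \eqref{ultraconst} to cohomology shows that
\[
A(\rho)\ten_{\Qb}\Omega_2\to(A(\rho))_{\cU_2}
\]
is a quasi-isomorphism. Thus $\cA\ten_{S_f}\Omega_2$ is linked by quasi-isomorphisms of $\phi$-algebras to $A(\rho)\ten_{\Qb}\Omega_2$, with its augmentation translated by $g_{\infty}$.

Now let $\Omega$ be a common extension of $\Omega_1$ and $\Omega_2$ over the fraction field of $S$. The case $e=1$ shows that $\cA\ten_{S_f}\Omega$ is formal. The case $e=2$ and Remark \ref{functors}(3) then show that $A(\rho)\ten_{\Qb}\Omega$ is formal, for the embedding $\Qb\subset\Omega_2\subset\Omega$.
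\end{proof}

\begin{theorem}\label{main}
Let $X_k$ be a smooth proper geometrically connected variety over a finite field of characteristic $p$, let $x\in X_k(k)$, and let $\ell\ne2,p$. Let $R$ be $\varpi_1(X,x)^{\red}$, or any Frobenius-equivariant quotient of it. Then the pointed homotopy type $X_{\et}^{R,\mal}$ is formal, compatibly with Frobenius. In other words, there is a Frobenius-equivariant isomorphism
\[
\CC(X,\bO(R))\cong\H^*(X,\bO(R))
\]
in $\Ho(c\Alg(R)_*)$, where the right-hand side is denormalised.
\end{theorem}
\begin{proof}
Let $\rho\co\Gamma\to\GL_n(\Ql)$ come from a representation of $R$. The group $R_{\rho}$ is defined over $\Ql$, and is a $\phi$-equivariant quotient $R/N_{\rho}$ of $R$. By \eqref{indeq}, we have
\[
A(\rho)=\Ind\,\CC(X,\bO(R_{\rho}))\ten\Qb.
\]
Proposition \ref{transfer} and Lemma \ref{induction} show that $\CC(X,\bO(R_{\rho}))$ is potentially formal, so it is formal by Proposition \ref{descent}.

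The subgroups $N_{\rho}$ have trivial intersection, and $N_{\rho\oplus\rho'}=N_{\rho}\cap N_{\rho'}$. Since $\CC(X,\bO(R))^{N_{\rho}}=\CC(X,\bO(R_{\rho}))$, Corollary \ref{limits} completes the proof.
\end{proof}

\begin{corollary}\label{groups}
For $X$ and $R$ as in Theorem \ref{main}, set $\g:=\cL\H^*(X,\bO(R))$. There are Frobenius-equivariant isomorphisms
\[
\varpi_1(X_{\et}^{R,\mal},x)\cong R\ltimes\exp(\H_0\g),\qquad
\varpi_n(X_{\et}^{R,\mal},x)\cong\H_{n-1}\g\quad(n\ge2).
\]
Moreover, the homotopy type has a weight decomposition commuting with Frobenius, for which $R$ has weight $0$ and $\H^i(X,\bO(R))$ has weight $i$.
\end{corollary}
\begin{proof}
The isomorphisms come from applying the equivalences of \cite[Proposition 2.50 and Theorem 2.74]{Pri} to Theorem \ref{main}. For the weight decomposition, let $\lambda\in\mathbb{G}_m$ act on $\H^i(X,\bO(R))$ as $\lambda^i$. This respects products and the augmentation, and commutes with $R$ and with Frobenius.
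\end{proof}

\begin{remark}
In contrast with the case $R=R^W$, this decomposition is not defined by eigenvalues, and we do not claim that it is unique. Frobenius permutes the isotypic components of $\H^i(X,\bO(R))$, in general with infinite orbits, so its action is not algebraic.
\end{remark}

\subsection{Other base fields}\label{otherfields}

\begin{theorem}\label{anyfield}
Let $X$ be a connected smooth proper variety over an algebraically closed field of characteristic $p>0$, and let $\ell\ne2,p$. For every quotient $R$ of $\varpi_1(X,x)^{\red}$, the homotopy type $X_{\et}^{R,\mal}$ is formal. In particular, the $\ell$-adic schematic homotopy type of $X$ is formal.
\end{theorem}
\begin{proof}
We now take $\phi$ and $F$ to be identity maps. The augmentation then plays no part, since an algebra with $\H^0=\Ql$ has a cofibrant model which is $\Ql$ in degree $0$, and such a model has only one augmentation.

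Over $\bar\bF_p$, the pointed variety descends to a finite field. Theorem \ref{main} treats the group $\varpi_1(X,x)^{\red}$, and we pass to any quotient by Remark \ref{functors}(2).

Over a general field, Corollary \ref{limits} allows us to assume that $R$ is of finite type. The image of $\pi_1^{\et}(X,x)$ in $R(\Ql)$ then has an open normal pro-$\ell$ subgroup. Let $X'\to X$ be the corresponding finite Galois cover. The fundamental group and cohomology of a proper variety do not change under extension of algebraically closed fields. We may thus assume that $X'\to X$ is the geometric generic fibre of a finite \'etale map $\mathcal{X}'\to\mathcal{X}$ of smooth proper $B$-schemes with connected geometric fibres, where $B$ is the strict henselisation of a smooth $\bF_p$-variety at a closed point.

By \cite[Expos\'e X]{SGA1}, the map $\pi_1^{\et}(X)\to\pi_1^{\et}(\mathcal{X})$ is surjective, and its target is the fundamental group of the special fibre $X_0$. Moreover, $\pi_1^{\et}(X')\to\pi_1^{\et}(\mathcal{X}')$ is an isomorphism on maximal pro-$\ell$ quotients. The kernel of the first map therefore lies in $\pi_1^{\et}(X')$ and dies in its maximal pro-$\ell$ quotient, so $\bO(R)$ extends to $\mathcal{X}$. By smooth and proper base change, the restriction maps
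\[
\CC(X,\bO(R))\leftarrow\CC(\mathcal{X},\bO(R))\to\CC(X_0,\bO(R))
\]
are quasi-isomorphisms. Since $X_0$ is a variety over $\bar\bF_p$, the last algebra is formal.
\end{proof}

\section{Artin--Mazur homotopy groups}\label{am}

We return to a normal variety $X_k$ over a finite field, of dimension $d$. It need not be smooth or proper, and $\ell$ is any prime other than $p$. The \'etale homotopy type of $X$ is pro-finite (\cite[Theorem 11.1]{AM}). Its universal cover $\tilde X$ is the inverse system of pointed connected finite \'etale covers $X'\to X$, so
\[
\H^j(\tilde X,\Z/\ell^r)=\varinjlim_{X'}\H^j(X',\Z/\ell^r),
\]
which vanishes for $j>2d$.

\subsection{Cohomology of the fundamental group}

\begin{definition}
Say that $X$ has \emph{finite $\ell$-type} if $\pi_n^{\et}(X,x)\ten_{\hat\Z}\Zl$ is a finitely generated $\Zl$-module for $2\le n\le2d$.
\end{definition}

Serre's argument with the Postnikov tower shows that, for any $N$, these modules are finitely generated for $2\le n\le N$ if and only if $\H^j(\tilde X,\bF_{\ell})$ is finite for $j\le N$. Thus if $X$ has finite $\ell$-type, then $\H^*(\tilde X,\bF_{\ell})$ is finite, and the modules are finitely generated for all $n\ge 2$. In that case
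\[
\cH^j:=\bigl(\varprojlim_r\H^j(\tilde X,\Z/\ell^r)\bigr)\ten_{\Zl}\Qb
\]
is a Weil sheaf on $X_k$.

\begin{lemma}\label{bounded}
Assume that $X$ has finite $\ell$-type, and let $V$ be a Weil sheaf. Then the continuous cohomology groups $\H^i(\Gamma,V)$ are finite-dimensional, and vanish for $i>2d$. There is a Frobenius-equivariant spectral sequence
\[
E_2^{i,j}=\H^i(\Gamma,\cH^j\ten V)\Longrightarrow\H^{i+j}(X,V).
\]
\end{lemma}
\begin{proof}
For a finite $\ell$-primary $\Gamma$-module $M$, we have the Hochschild--Serre spectral sequence $\H^i(\Gamma,\H^j(\tilde X,M))\Rightarrow\H^{i+j}(X,M)$. It gives $\H^i(\Gamma,M)$ a finite filtration, whose graded pieces are a subgroup of $\H^i(X,M)$ and subquotients of $\H^{i-r}(\Gamma,\H^{r-1}(\tilde X,M))$ for $r\ge2$. By induction on $i$, all the groups $\H^i(\Gamma,M)$ are finite. We may therefore take $M=L/\ell^r$ for a lattice $L$ in $V$, pass to the limit, and extend scalars. This gives finite-dimensionality and the spectral sequence, which is equivariant by naturality.

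Since $\H^*(\tilde X,\bF_{\ell})$ is finite, there is a Galois cover $X'$, with fundamental group $\Gamma'$, for which $\H^*(X',\bF_{\ell})\to\H^*(\tilde X,\bF_{\ell})$ is surjective. The same then holds for the cover $X''$ associated to any open subgroup $\Gamma''\le\Gamma'$. By the Leray--Hirsch argument, $\H^*(\Gamma'',\bF_{\ell})$ injects into $\H^*(X'',\bF_{\ell})$, so vanishes above degree $2d$. Passing to the limit, the same is true for a Sylow pro-$\ell$ subgroup of $\Gamma'$. Hence $\Gamma'$ has $\ell$-cohomological dimension at most $2d$. It remains to note that $\H^*(\Gamma,V)$ injects into $\H^*(\Gamma',V)$.
\end{proof}

\subsection{Eigenvalues of Frobenius}

\begin{definition}
Let $W\le\Qb^{\times}$ be the group of \emph{Weil numbers of rational weight}. These are the algebraic numbers for which there is a $w\in\Q$ such that every complex conjugate has absolute value $q^{w/2}$.
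\end{definition}

A root of an element of $W$ lies in $W$, so $\Qb^{\times}/W$ is torsion-free.

\begin{theorem}\label{amthm}
If $X_k$ is normal and $X$ has finite $\ell$-type, then every eigenvalue of Frobenius on $\pi_n^{\et}(X,x)\ten_{\hat\Z}\Ql$ lies in $W$, for all $n\ge2$. The same holds for $\H^i(\Gamma,V)$, for all $i$ and all mixed Weil sheaves $V$.
\end{theorem}
\begin{proof}
It suffices to show that these eigenvalues are killed by every homomorphism $\nu\co\Qb^{\times}/W\to\Q$. Fix $\nu$. For a finite-dimensional space $M$ with a Frobenius action, let $M_t$ be the sum of the generalised eigenspaces for eigenvalues $\alpha$ with $\nu(\alpha)=t$. Call $t$ a \emph{type} of $M$ if $M_t\ne0$. Say that a Weil sheaf has type $t$ if its stalk at $x$ has no other type.

By Theorem \ref{weights}, an irreducible Weil sheaf has a single type, and its cohomology has no other. Hence if $V$ has type $t$, so does $\H^*(X,V)$. Extensions of Weil sheaves $V$ by $V'$ are built from the Frobenius coinvariants of $\H^0(X,V^{\vee}\ten V')$ and the invariants of $\H^1(X,V^{\vee}\ten V')$, so they split when the types differ. Every Weil sheaf is thus a direct sum of sheaves with a single type. In particular, $\cH^j=\bigoplus_t\cH^j_t$.

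Let $a$ be the largest type occurring in $\cH^*$, and $j_0$ the largest degree with $\cH^{j_0}_a\ne0$. Since $\cH^0=\Qb$, we have $a\ge0$.

For $V$ of type $0$, the spectral sequence of Lemma \ref{bounded} shows by induction on $i$ that every type of $\H^i(\Gamma,V)$ is a sum of at most $i$ types of $\cH^*$. Only the degrees $i\le2d$ occur, so there are finitely many such types, even as $V$ varies. Let $b$ be the largest of them; again $b\ge0$. Let $i_0$ be the largest degree in which it occurs, and choose $V$ of type $0$ with $\H^{i_0}(\Gamma,V)_b\ne0$.

We now use the classical device of looking at a corner of the spectral sequence. Write $\cH^{j_0}_a=P\ten\chi$, where $\chi$ is geometrically constant of rank one and type $a$, and $P$ has type $0$. Consider the summand of type $a+b$ in the spectral sequence for the sheaf $V':=P^{\vee}\ten V$:
\[
(E_2^{i,j})_{a+b}=\bigoplus_t\H^i(\Gamma,\cH^j_t\ten V')_{a+b}.
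\]
The types of $\H^i(\Gamma,\cH^j_t\ten V')$ are at most $t+b$, so only $t=a$ contributes. This term therefore vanishes unless $i\le i_0$ and $j\le j_0$. It is non-zero at $(i_0,j_0)$, because $V$ is a direct summand of $P\ten P^{\vee}\ten V$. Differentials leaving this position increase $i$, and those arriving come from larger $j$, so it survives. Thus $\H^{i_0+j_0}(X,V')_{a+b}\ne0$. Since $V'$ has type $0$, we conclude that $a+b=0$, and so $a=b=0$.

Applying this to $-\nu$ as well shows that $\cH^*$ has only the type $0$, and likewise $\H^*(\Gamma,V)$ for every $V$ of type $0$. This includes all mixed sheaves, which proves the second statement.

Finally, $\tilde X$ is simply connected, and its homotopy groups have finite rank. By \cite[Theorem 3.40]{Pri}, we have $\pi_n^{\et}(X,x)\ten_{\hat\Z}\Ql\cong\varpi_n(\tilde X)$. The Adams spectral sequence recalled in the proof of \cite[Lemma 2.22]{Pri} converges to $\varpi_*(\tilde X)$, starting from the free graded Lie algebra on the dual of the reduced cohomology of $\tilde X$. It is natural, hence Frobenius-equivariant. Every eigenvalue on $\varpi_n(\tilde X)$ is therefore a product of inverses of eigenvalues on $\cH^*$, so lies in $W$.
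\end{proof}

\begin{remark}
In \cite[Remark 6.9]{Pri}, mixedness of $\pi_n^{\et}(X,x)\ten_{\hat\Z}\Ql$ is deduced from the assumption that $\Gamma$ is good, or that its cohomology is mixed. Theorem \ref{amthm} shows that the latter assumption is automatic for varieties of finite $\ell$-type, apart from integrality of the weights. We do not know whether the weights are always integers. Nor do we know whether the conclusion holds in degree $n$ when finite generation is only assumed in degrees up to $n$.
\end{remark}

\begin{example}\label{blowup}
Let $E$ be an elliptic curve over $\bF_{p^2}$ whose Frobenius endomorphism is $-p$. Let $X_k$ be the blow-up of $E\times E$ at the origin, with $x$ on the exceptional curve. Then $\Gamma$ is the Tate module of $E\times E$, and $\tilde X$ has one exceptional curve for each element of $\Gamma$. By the Hurewicz theorem, the continuous homomorphisms $\pi_2^{\et}(X,x)\to\Ql$ correspond to continuous functions $\Gamma\to\Ql(-1)$.

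Choose a surjective homomorphism $t\co\Gamma\to\Zl$ and a continuous character $\eta\co\Zl^{\times}\to\Zl^{\times}$. The function equal to $\eta\circ t$ where $t$ is a unit, and to $0$ elsewhere, is an eigenvector of Frobenius with eigenvalue $p^2\eta(-p)$. As $\eta$ varies, these eigenvalues form an uncountable set. Thus $\pi_2^{\et}(X,x)$ has quotients of rank one on which Frobenius acts by transcendental numbers.
\end{example}

\end{document}
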